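\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{{\rm M}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\TT}{\mathcal{T}}

\title{NLS type 2- and 3-simplex maps with a variable spectral parameter: lifting, rigidity and complete integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the spectral parameter of the nonlinear Schr\"odinger (NLS) Darboux matrix is made a variable, the local Yang--Baxter equation becomes a correspondence, from which Konstantinou-Rizos extracted a parametric tetrahedron map. We characterise all rational tetrahedron maps contained in this correspondence, for scalar and for matrix variables. They are in explicit bijection with the one-component tetrahedron maps $(X,Y,Z)\mapsto(U,V,Z)$ satisfying $UV=YX$. We solve Konstantinou-Rizos' map in theta functions and prove that it is Liouville integrable in a neighbourhood of every generic level set of five rational first integrals. We also prove Liouville integrability, with rational Poisson brackets, for the four Yang--Baxter maps of the same construction for which it was an open problem.
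\end{abstract}

\begin{quotation}
\noindent{\bf PACS numbers:} 02.30.Ik, 02.90.+p.

\noindent{\bf MSC 2020:} 16T25, 37J70, 35Q55.

\noindent{\bf Keywords:} tetrahedron maps, Yang--Baxter maps, Darboux matrices, noncommutative maps, Liouville integrability, theta functions.
\end{quotation}

\allowdisplaybreaks

\section{Introduction}
An $n$-simplex map is a self-map of the $n$-th Cartesian power of a set which obeys the $n$-simplex equation. For $n=2$ these are the Yang--Baxter maps, and for $n=3$ the Zamolodchikov tetrahedron maps.

Matrix refactorisation problems are a standard source of both kinds of maps \cite{KKS,Korepanov,KP,SV}. The Darboux matrix of the NLS equation has produced Yang--Baxter maps \cite{KM}, scalene Yang--Baxter maps \cite{Scalene}, tetrahedron maps \cite{KR20} and noncommutative tetrahedron maps \cite{KR22,KK}.

A refactorisation problem may have more unknowns than equations. It then defines a correspondence, and suitable extra equations can cut a simplex map out of it \cite{IK}. Konstantinou-Rizos \cite{KR25} obtained such correspondences by turning the spectral parameter into a variable. From particular extra equations he derived six Yang--Baxter maps, denoted here by $\YY_1,\dots,\YY_6$, and a nine-dimensional tetrahedron map $\TT_{a,b,c}$. He proved that $\YY_1$ and $\YY_6$ are completely integrable. The integrability of the other five maps and the construction of noncommutative versions were posed as problems.

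For the local Yang--Baxter equation with general block matrices, Korepanov \cite{Korepanov} and Kashaev, Korepanov and Sergeev \cite{KKS} showed that the solution is unique up to gauge transformations. They also established the tetrahedron equation and constructed algebro-geometric solutions, again up to gauge. We use their gauge point of view. The questions treated here are the ones it leaves open: which gauge fixings satisfy the tetrahedron equation exactly, and whether the gauge-fixed map preserves a Poisson bracket.

The results of this paper are the following.
\begin{itemize}
\item We characterise all rational, possibly parametric, tetrahedron maps with the NLS Lax matrix, for scalar variables and for matrix variables of any size (Theorem \ref{thm-class}). No ansatz is made for the extra equation. The tetrahedron equation forces it to involve the spectral variables only.
\item Every Yang--Baxter map with an invertible Lax matrix generates an NLS type tetrahedron map (Corollary \ref{cor-lift}). This gives a noncommutative version of $\TT_{a,b,c}$, and infinitely many pairwise nonconjugate tetrahedron maps of $\C^9$.
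\item We give the general solution of $\TT_{a,b,c}$ and prove its Liouville integrability (Theorems \ref{thm-sol} and \ref{thm-liou}). The first integrals are rational. The bracket is meromorphic on a neighbourhood of a whole generic level set, and is not claimed to be rational.
\item We place $\YY_3$ and $\YY_4$ in one infinite family, and prove that $\YY_2,\YY_3,\YY_4,\YY_5$ are Liouville integrable with rational brackets (Theorems \ref{thm-YB}--\ref{thm-25}).
\end{itemize}

The paper is organised as follows. Section \ref{sec-prel} fixes the definitions. In section \ref{sec-gauge} we describe the NLS correspondence. Section \ref{sec-YB} is devoted to Yang--Baxter maps, and section \ref{sec-T} contains the main results, on tetrahedron maps. Section \ref{sec-disc} lists what remains open.

\section{Simplex maps and their integrability}\label{sec-prel}
\subsection{Yang--Baxter maps and Lax matrices}
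Let $\mathcal X$ be a set. A map $\YY:(x,y)\mapsto(u,v)$ of $\mathcal X^2$ is a Yang--Baxter map if
\begin{equation}\label{YB}
\YY^{12}\circ\YY^{13}\circ\YY^{23}=\YY^{23}\circ\YY^{13}\circ\YY^{12},
\end{equation}
where the superscripts show the factors of $\mathcal X^3$ on which $\YY$ acts. A parametric map is one for which each factor carries an additional coordinate, its parameter, that the map does not change. A matrix function ${\rm L}$ on $\mathcal X$ is a Lax matrix for $\YY$ if ${\rm L}(u){\rm L}(v)={\rm L}(y){\rm L}(x)$ \cite{SV}.

Both sides of \eqref{YB} reverse the order of the product ${\rm L}(z){\rm L}(y){\rm L}(x)$ by refactorising neighbouring factors. Each step changes just one of the partial products
\begin{equation}\label{partial}
\Pi_0=1,\qquad \Pi_1={\rm L}(x),\qquad \Pi_2={\rm L}(y){\rm L}(x),\qquad \Pi_3={\rm L}(z){\rm L}(y){\rm L}(x).
\end{equation}
The left-hand side changes $\Pi_2,\Pi_1,\Pi_2$ in turn, and the right-hand side changes $\Pi_1,\Pi_2,\Pi_1$.

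\subsection{Tetrahedron maps and the local Yang--Baxter equation}
A map $T:(x,y,z)\mapsto(u,v,w)$ of $\mathcal X^3$ is a parametric tetrahedron map if
\begin{equation}\label{TE}
T^{123}_{a,b,c}\circ T^{145}_{a,d,e}\circ T^{246}_{b,d,f}\circ T^{356}_{c,e,f}
=T^{356}_{c,e,f}\circ T^{246}_{b,d,f}\circ T^{145}_{a,d,e}\circ T^{123}_{a,b,c}.
\end{equation}
The dependence on the parameters may be trivial, and we often omit them. For rational maps, \eqref{YB} and \eqref{TE} mean that, on a dense open set, both sides can be evaluated step by step and agree.

For a $2\times2$ matrix $\M$, let $\M_{ij}$ be the larger matrix which has $\M$ in rows and columns $i,j$ and equals the identity elsewhere. We call $\M(x)$ a Lax matrix for $T$ if the local Yang--Baxter equation holds:
\begin{equation}\label{LYB}
\M_{12}(u)\M_{13}(v)\M_{23}(w)=\M_{23}(z)\M_{13}(y)\M_{12}(x).
\end{equation}

\subsection{Complete integrability}
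A map in dimension $D$ is completely (Liouville) integrable if it preserves a Poisson bracket of generic rank $2r$ and has $D-r$ functionally independent first integrals in involution, of which $D-2r$ are Casimir functions (cf.\ \cite{Veselov}). We specify brackets by the symplectic forms on their leaves. A prime denotes the value of a function at the image point.

We shall twice use the following identity. If $r_\pm$ are the roots of $r^2=\kappa r+P$, then
\begin{equation}\label{mob}
t'=\kappa+\frac Pt\quad\Longrightarrow\quad t'-r_\mp=\frac{r_\pm}{t}\,(t-r_\mp).
\end{equation}

\section{The spectral variable and the gauge freedom}\label{sec-gauge}
Let $\RR$ be an associative unital algebra over $\C$. The $(1,1)$ entry of the NLS Darboux matrix is $\lambda+a+x_1x_2$. Following \cite{KR25}, we replace $\lambda$ by a variable $x_3$. We use the \emph{spectral variable} $X=x_3+a$ as a coordinate, and similarly $Y=y_3+b$, $Z=z_3+c$, $U=u_3+a$, $V=v_3+b$, $W=w_3+c$. This shift does not affect \eqref{YB} or \eqref{TE}.

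For $x=(x_1,x_2,X)\in\RR^3$ put $\hat x=X+x_1x_2$ and $k_x=1+x_2X^{-1}x_1$. Then
\begin{equation}\label{M}
\M(x)=\begin{pmatrix}\hat x&x_1\\x_2&1\end{pmatrix},\qquad
\M(x)^{-1}=\begin{pmatrix}X^{-1}&-X^{-1}x_1\\-x_2X^{-1}&k_x\end{pmatrix}.
\end{equation}
We call $x$ \emph{regular} if $X$ and $\hat x$ are invertible. In this case $k_x$ has the inverse $1-x_2\hat x^{-1}x_1$. Invertible elements $g,h\in\RR$ act by gauge transformations:
$$
g\cdot x\cdot h=(gx_1,\,x_2h,\,gXh),\qquad \M(g\cdot x\cdot h)=\diag(g,1)\,\M(x)\diag(h,1).
$$

The next two lemmas are explicit versions, for the matrix \eqref{M}, of the uniqueness up to gauge found in \cite{KKS,Korepanov}.

\begin{lemma}\label{lem-corr}
Equation \eqref{LYB} is equivalent to the system
\begin{gather}
UV=YX,\qquad W=Z,\label{base}\\
\begin{aligned}
u_1Z&=Yx_1-y_1z_2,& Uv_1&=y_1-u_1z_1,& v_2&=y_2\hat x+z_2x_2,\\
u_2(V+v_1v_2)&=Zx_2+z_1v_2,\qquad& w_1&=z_1-u_2v_1,\qquad& w_2&=z_2+y_2x_1.
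\end{aligned}\label{fibre}
\end{gather}
If six regular points satisfy it, then all solutions with the same $x,y,z$ and with invertible $U$ have the form $(u\cdot g,\,g^{-1}\cdot v,\,w)$.
\end{lemma}
\begin{proof}
The right-hand side ${\rm A}$ and the left-hand side ${\rm B}$ of \eqref{LYB} are
{\small
\begin{equation}\label{AB}
{\rm A}=\begin{pmatrix}\hat y\hat x&\hat yx_1&y_1\\ \hat zx_2+z_1y_2\hat x&\hat z+z_1y_2x_1&z_1\\ z_2x_2+y_2\hat x&z_2+y_2x_1&1\end{pmatrix},\quad
{\rm B}=\begin{pmatrix}\hat u\hat v&u_1\hat w+\hat uv_1w_2&u_1w_1+\hat uv_1\\ u_2\hat v&\hat w+u_2v_1w_2&w_1+u_2v_1\\ v_2&w_2&1\end{pmatrix}.
\end{equation}}
The entries $(3,1),(3,2),(2,1),(2,3)$ give the equations for $v_2,w_2,u_2,w_1$. Instead of the entries $(2,2),(1,2),(1,3),(1,1)$ we may compare, in this order,
\begin{gather*}
{\rm B}_{22}-{\rm B}_{23}{\rm B}_{32}=W,\qquad {\rm B}_{12}-{\rm B}_{13}{\rm B}_{32}=u_1W,\qquad {\rm B}_{13}-u_1{\rm B}_{23}=Uv_1,\\
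{\rm B}_{11}-u_1{\rm B}_{21}-({\rm B}_{13}-u_1{\rm B}_{23}){\rm B}_{31}=UV.
\end{gather*}
For ${\rm A}$ these combinations equal $Z$, $Yx_1-y_1z_2$, $y_1-u_1z_1$ and $Y\hat x-(u_1Z+y_1z_2)x_2$. By the equation for $u_1$, the last one is $YX$. This proves the equivalence.

The substitution $(u,v)\mapsto(u\cdot g,g^{-1}\cdot v)$ preserves ${\rm B}$ and replaces $U$ by $Ug$. So we may assume that a second solution has the same $U$ as the regular one. Then \eqref{base} and \eqref{fibre} show, one variable after another, that the two solutions coincide.
\end{proof}

\begin{lemma}\label{lem-six}
Six regular points are determined by their spectral variables together with the product $\M_{12}\M_{13}\M_{23}\M_{14}\M_{24}\M_{34}$ of their $4\times 4$ matrices.
\end{lemma}
\begin{proof}
Let $\Pi=\Pi_*\,\M_{1n}(x^{(1)})\cdots\M_{n-1,n}(x^{(n-1)})$, where $\Pi_*$ is invertible and acts only on the first $n-1$ of $n$ coordinates. The last row of $\Pi$ is $(x^{(1)}_2,\dots,x^{(n-1)}_2,1)$. By \eqref{M}, for $j<n$ the $j$-th entry of the last column of $\Pi^{-1}$ is
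$$
-\big(X^{(j)}\big)^{-1}x_1^{(j)}\,k_{x^{(j-1)}}\cdots k_{x^{(1)}}.
$$
These entries determine $x_1^{(1)},x_1^{(2)},\dots$ successively, and then $\Pi_*$ is known. Apply this for $n=4,3,2$.
\end{proof}

The extra equation $u_3=y_3$ of \cite{KR25}, combined with $UV=YX$, gives the map
\begin{equation}\label{Rab}
R_{a,b}:(X,Y)\longmapsto\big(Y+a-b,\;(Y+a-b)^{-1}YX\big).
\end{equation}

\begin{lemma}\label{lem-R}
Map \eqref{Rab} is a parametric Yang--Baxter map on the invertible elements of $\RR$, wherever it is defined.
\end{lemma}
\begin{proof}
It has the Lax matrix ${\rm L}(X)=X$, and $V^{-1}=X^{-1}+(a-b)(YX)^{-1}$. In terms of $t_i=\Pi_i^{-1}$, a step $R_{a,b}$ therefore replaces $t_i$ by $t_i+(a-b)t_{i+1}$. Both sides of \eqref{YB} give
$$
t_1\mapsto t_1+(a-c)t_2+(a-c)(b-c)t_3,\qquad t_2\mapsto t_2+(a-c)t_3,\qquad t_3\mapsto t_3,
$$
and the $t_i$ determine the three factors.
\end{proof}

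\section{Yang--Baxter maps from Darboux matrices}\label{sec-YB}
In this section $\RR=\C$.

\subsection{The NLS case}
\begin{theorem}\label{thm-YB}
Let $R:(p,q)\mapsto(p',q')$ be a Yang--Baxter map on a set $S$, and let $\Lambda,\chi:S\to\C^*$ satisfy
$$
\Lambda(p')\Lambda(q')=\Lambda(q)\Lambda(p),\qquad \chi(p')=\chi(p),\qquad \chi(q')=\chi(q).
$$
Let $X,Y,U,V$ be the values of $\Lambda$ at $p,q,p',q'$, and let $\rho=\chi(q)/\chi(p)$. Then $R$ and the formulae
\begin{equation}\label{YBlift}
u_2=\frac{Xy_2+(1-\rho)(1+x_1y_2)x_2}{V},\quad u_1=y_1+\frac{(1-\rho)Yx_1x_2}{Vu_2},\quad v_1=\frac{x_1y_2}{u_2},\quad v_2=\rho x_2
\end{equation}
define a Yang--Baxter map on $\C^2\times S$ with Lax matrix \eqref{M}.
\end{theorem}
\begin{proof}
Put $\xi=x_1y_2$. The entries $(2,2),(2,1),(1,2)$ of $\M(u)\M(v)=\M(y)\M(x)$ read
$$
u_2v_1=\xi,\qquad Vu_2+(1+\xi)v_2=Xy_2+(1+\xi)x_2,\qquad Uv_1+(1+\xi)u_1=Yx_1+(1+\xi)y_1 .
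$$
They follow from \eqref{YBlift}. The remaining entry follows from the equality $UV=XY$ of the determinants. For fixed $p,q$ the map \eqref{YBlift} is birational, so we may work at generic points.

Let $\ell_i$ be the second row of the matrix $\Pi_i$ in \eqref{partial}. Then $\ell_i-\ell_{i-1}$ is the first row of $\Pi_{i-1}$ times the $(2,1)$ entry of the $i$-th factor from the right. Since $v_2=\rho x_2$, one step acts by
$$
\ell_i\mapsto\ell_{i-1}+\rho(\ell_i-\ell_{i-1}).
$$
Let $\rho_{ij}$ be the value of $\rho$ in $\YY^{ij}$, so that $\rho_{13}=\rho_{12}\rho_{23}$, and put $n_i=\ell_i-\ell_0$. Both sides of \eqref{YB} give
$$
n_1\mapsto\rho_{13}n_1,\qquad n_2\mapsto\rho_{12}(1-\rho_{13})n_1+\rho_{13}n_2,\qquad n_3\mapsto n_3.
$$
They also give the same $\det\Pi_i$, because $R$ is a Yang--Baxter map. For $i=1,2$, the first row of $\Pi_i$ is proportional to $\ell_{i+1}-\ell_i\ne0$, with a factor fixed by $\det\Pi_i$. Hence both sides give the same matrices $\Pi_i$, and so the same points.
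\end{proof}

Both NLS type maps of \cite{KR25} belong to this family. Map $\YY_3$ is the case $R=R_{a,b}$, $\chi=1$. Map $\YY_4$, defined by the extra equations $u_3=x_3$ and $v_2u_3=x_2y_3$, is the case $R=\id$, $\chi=x_3$. (The factor $x_2-y_3$ in its displayed formula in \cite{KR25} should read $x_3-y_3$.)

\begin{theorem}\label{thm-34}
Maps $\YY_3$ and $\YY_4$ are completely integrable with respect to rational symplectic forms on $\C^6$. The first integrals in involution are $XY$, $k_x+k_y$, $k_xk_y$ for $\YY_3$, and $x_3$, $y_3$, $\tr(\M(y)\M(x))$ for $\YY_4$.
\end{theorem}
\begin{proof}
\emph{Map $\YY_3$.} With $g=U/Y$ we have $u=y\cdot g$ and $v=g^{-1}\cdot x$. Moreover,
$$
u_3-v_3=-\frac{x_3-y_3}{g},\qquad du_3\wedge dv_3=-\frac{dx_3\wedge dy_3}{g}.
$$
Put $f_x=x_1/(x_2(x_3-y_3))$ and $f_y=y_1/(y_2(x_3-y_3))$. The map sends $(f_x,k_x,f_y,k_y)$ to $(-f_y,k_y,-f_x,k_x)$. It therefore preserves
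$$
d\log f_x\wedge d\log k_x+d\log f_y\wedge d\log k_y+\frac{dx_3\wedge dy_3}{x_3-y_3}.
$$
The functions $f_x,k_x,f_y,k_y,x_3,y_3$ are local coordinates at a generic point. So the form is symplectic, and $k_x,k_y,XY$ are independent and commute.

\emph{Map $\YY_4$.} Here $X$, $Y$ and $\rho=y_3/x_3$ are first integrals. The map replaces $\M(y)\M(x)=\M(u)\M(v)$ by $\M(v)\M(u)$, so the eigenvalues $\mu_1,\mu_2$ of this matrix are conserved. Let $\psi_j=(\phi_j,1)^T$ be its eigenvectors, and put $\sigma_j=1+\rho x_2\phi_j$. Then
$$
\M(v)\psi_j=\sigma_j\psi_j',\qquad \M(u)\psi'_j=\frac{\mu_j}{\sigma_j}\psi_j .
$$
The second relation gives $1+u_2\phi_j'=\mu_j/\sigma_j$. Using this, and taking determinants in the first relation, we get
$$
\sigma_j'=1-\rho+\frac{\rho\mu_j}{\sigma_j},\qquad \phi_1'-\phi_2'=\frac{Y(\phi_1-\phi_2)}{\sigma_1\sigma_2}.
$$
Let $r_{j,\pm}$ be the roots of $r^2=(1-\rho)r+\rho\mu_j$. For signs $\alpha,\beta$ define
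$$
F_{\alpha\beta}=\frac{(\sigma_1-r_{1,-\alpha})(\sigma_2-r_{2,-\beta})}{\phi_1-\phi_2},\qquad
\kappa_{\alpha\beta}=\frac{r_{1,\alpha}\,r_{2,\beta}}{Y}.
$$
By \eqref{mob}, $F'_{\alpha\beta}=\kappa_{\alpha\beta}F_{\alpha\beta}$. The $\kappa_{\alpha\beta}$ are conserved, so the closed form
$$
\omega=\sum_{\alpha,\beta}d\log F_{\alpha\beta}\wedge d\log\kappa_{\alpha\beta}
$$
is invariant. Relabelling the eigenvalues or the roots only permutes its four terms. Hence $\omega$ is a rational form on $\C^6$.

Locally, $\log F_{\alpha\beta}=f_0+\alpha f_1+\beta f_2$ and $\log\kappa_{\alpha\beta}=c_0+\alpha c_1+\beta c_2$, so that $\omega=4\sum_i df_i\wedge dc_i$. It remains to show that the $f_i$ and $c_i$ are local coordinates. We have
$$
e^{2c_0}=\frac{\rho^2X}{Y},\qquad 4\cosh^2c_j=-\frac{(1-\rho)^2}{\rho\mu_j}\quad(j=1,2),\qquad \mu_1\mu_2=XY.
$$
Thus the $c_i$ determine, up to signs, the functions
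$$
\frac{Y}{(1-\rho)^2}=\frac{(y_3+b)x_3^2}{(x_3-y_3)^2},\qquad
\frac{\rho^2X}{(1-\rho)^2}=\frac{(x_3+a)y_3^2}{(x_3-y_3)^2},\qquad \frac{\rho(\mu_1+\mu_2)}{(1-\rho)^2}.
$$
The first two are independent, since their leading homogeneous parts have degree one and ratio $x_3/y_3$. So $(c_0,c_1,c_2)$ and $(x_3,y_3,\mu_1+\mu_2)$ are locally functions of each other.

Given these, $f_1,f_2,f_0$ determine $\sigma_1,\sigma_2$ and $\phi_1-\phi_2$. From them we recover $x_2=(\sigma_1-\sigma_2)/(\rho(\phi_1-\phi_2))$, then $\phi_1,\phi_2$, and hence the matrix $\M(y)\M(x)$. Its entries $(2,2),(2,1),(1,2)$ give $x_1y_2$, $y_2$ and $y_1$. Therefore $\omega$ is symplectic, and the three integrals commute.
\end{proof}

\subsection{The derivative NLS and Adler cases}
The derivative NLS type map $\YY_5$ of \cite{KR25} is
$$
(x_1,x_2,x_3,y_1,y_2,y_3)\mapsto(y_1-\varphi x_1,\,y_2,\,y_3,\,x_1,\,x_2+\varphi y_2,\,x_3),\qquad
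\varphi=\frac{(a-b)x_3y_3}{1+x_3y_3x_1y_2}.
$$
It is shown there that $x_3+y_3$, $x_3y_3$ and
$$
I=(x_1y_2+x_2y_1)x_3y_3+(a+x_1x_2)(b+y_1y_2)x_3^2y_3^2
$$
are first integrals of it. The Adler type map $\YY_2$ of $\C^4$, with the signs in $u_2$ corrected so that its Lax equation holds, is
$$
u_1=y_1-\Delta,\quad u_2=\frac{x_1x_2}{u_1},\quad v_1=x_1+\Delta,\quad v_2=\frac{y_1y_2}{v_1},\qquad
\Delta=\frac{a-b+x_1x_2-y_1y_2}{x_1+y_1}.
$$

\begin{theorem}\label{thm-25}
Maps $\YY_5$ and $\YY_2$ are completely integrable with respect to rational Poisson brackets.
\end{theorem}
\begin{proof}
For $\YY_5$ take the leaves $x_3,y_3={\rm const}$ with the form $dx_1\wedge dx_2+dy_1\wedge dy_2$. On a leaf, $\YY_5$ is a rescaled Adler--Yamilov map \cite{KM}, and $\varphi$ is a function of $\xi=x_1y_2$. Hence
$$
du_1\wedge du_2=dy_1\wedge dy_2-\partial_\xi(\xi\varphi)\,dx_1\wedge dy_2,\qquad
dv_1\wedge dv_2=dx_1\wedge dx_2+\partial_\xi(\xi\varphi)\,dx_1\wedge dy_2 .
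$$
So this bracket of rank 4 is invariant, and $x_3+y_3$, $x_3y_3$ are Casimirs. The function $x_1x_2+y_1y_2$ is a fourth integral. Its flow rescales $x_1,y_1$ by $t$ and $x_2,y_2$ by $t^{-1}$. This preserves $I$, so the two commute. Rescaling only $x_1,x_2$ in this way changes $I$ and none of the other three integrals, so the four are independent.

For $\YY_2$ use the birational coordinates $x_1+y_1$, $x_1x_2$, $y_1y_2$ and $\zeta=x_1-y_1+\Delta$. The first three are conserved, and $\zeta'=-\zeta$. Thus $d(x_1+y_1)\wedge d\log\zeta+d(x_1x_2)\wedge d(y_1y_2)$ is an invariant symplectic form, for which $x_1+y_1$ and $x_1x_2+y_1y_2$ commute.
\end{proof}

\section{Zamolodchikov maps from Darboux matrices}\label{sec-T}
\subsection{Lifting}
Let $S$ be a set and $\Lambda$ a map from $S$ to the invertible elements of $\RR$. Let $Q$ be a possibly partially defined map of $S^3$. Write $X,Y,Z$ for the values of $\Lambda$ on the arguments of $Q$, and $U,V,W$ for its values on their images. We call $Q$ \emph{admissible} if \eqref{base} holds.

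The \emph{lift} $T_Q$ of an admissible map acts on $(\RR^2\times S)^3$ by $Q$ and by
\begin{equation}\label{lift}
\begin{aligned}
u_1&=(Yx_1-y_1z_2)Z^{-1},& v_1&=U^{-1}(y_1-u_1z_1),& w_1&=z_1-u_2v_1,\\
u_2&=(Zx_2+z_1v_2)(V+v_1v_2)^{-1},\quad& v_2&=y_2\hat x+z_2x_2,& w_2&=z_2+y_2x_1.
\end{aligned}
\end{equation}
Its domain consists of the triples for which $x,y,z,u,v,w$ are regular. Parameters, if present, are included in $S$.

\begin{theorem}\label{thm-lift}
If $Q$ is an admissible tetrahedron map, then $T_Q$ has the Lax matrix \eqref{M} and satisfies \eqref{TE} wherever both sides are defined.
\end{theorem}
\begin{proof}
Equation \eqref{LYB} holds by Lemma \ref{lem-corr}. We adapt the six-factorisation argument of \cite{KKS,KR22}. Attach to the factors $1,\dots,6$ the $4\times4$ matrices $\M_{12},\M_{13},\M_{23},\M_{14},\M_{24},\M_{34}$. The four maps in \eqref{TE} apply \eqref{LYB} to the index triples $123$, $124$, $134$, $234$, and matrices with disjoint indices commute. So each side of \eqref{TE} rewrites
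$$
\M_{34}\M_{24}\M_{14}\M_{23}\M_{13}\M_{12}\qquad\text{as}\qquad \M_{12}\M_{13}\M_{23}\M_{14}\M_{24}\M_{34},
$$
with new arguments and the same value. Since $Q$ satisfies \eqref{TE}, the two sides yield the same six elements of $S$, and hence the same spectral variables. Lemma \ref{lem-six} shows that the other coordinates agree too.
\end{proof}

\begin{corollary}\label{cor-lift}
Let $R$ be any Yang--Baxter map on $S$ with an invertible Lax matrix $\Lambda:S\to\RR$. Then $T_{R\times\id}$ is a tetrahedron map.
\end{corollary}
\begin{proof}
For $Q=R\times\id$, condition \eqref{base} is the Lax equation of $R$. Equation \eqref{TE} becomes $R^{12}R^{14}R^{24}R^{35}=R^{35}R^{24}R^{14}R^{12}$, which follows from \eqref{YB}.
\end{proof}

In other words, the spectral parameter of the Darboux matrix may be replaced by the Lax matrix of another Yang--Baxter map. Here are some examples.
\begin{enumerate}
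\item For $\RR=\C$, the lift $T_{\id}$, which has $U=X$, is the NLS type map of \cite{KR20}.

\item For $\RR=\C$, the lift of $R_{a,b}\times\id$ is the solution of \eqref{LYB} with $u_3=y_3$. This is the map $\TT_{a,b,c}$ of \cite{KR25}. By Lemma \ref{lem-R}, formulae \eqref{Rab} and \eqref{lift} give its noncommutative version over any $\RR$.

\item The quadrirational Yang--Baxter maps $H_{\rm I}$, $H_{\rm II}$, $H^B_{\rm III}$ of \cite{PSTV} are involutions with $UV=XY$. For example, $H_{\rm I}$ has
$$
V=X\,\frac{(1-b)XY+(b-a)Y+b(a-1)}{(1-a)XY+(a-b)X+a(b-1)}.
$$
Each of the three lifts to a parametric tetrahedron map of $\C^9$.

\item For an integer $j\geq1$ let $R(X,Y)=(XY^{1-j},Y^j)$. Both sides of \eqref{YB} send $(X,Y,Z)$ to $(X(YZ)^{1-j},Y^jZ^{j-j^2},Z^{j^2})$. For fixed spectral variables \eqref{lift} is birational, as one sees by applying Lemma \ref{lem-corr} to the transpose of \eqref{LYB}. So the lift has topological degree $j$. These tetrahedron maps of $\C^9$ are therefore pairwise not birationally conjugate.

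\item The map $Q$ may depend on $Z$. The tetrahedron map $(\gamma)$ of \cite[\S3.3]{KKS}, with $U=(Z-Y+XY)/Z$, $V=XY/U$, $W=Z$, is admissible.
\end{enumerate}

\subsection{Rigidity}
By Lemma \ref{lem-corr}, a map inside the correspondence \eqref{LYB} is specified by $U$, which a priori is a function of all nine variables. We now show that the lifts are the only rational tetrahedron maps among them.

\begin{theorem}\label{thm-class}
Let $\RR=\Mat_m(\C)$, $m\geq1$, and let $T_{a,b,c}$ be rational maps of $\RR^9$ with Lax matrix \eqref{M}. The following are equivalent.
\begin{enumerate}
\item[(i)] $T_{a,b,c}$ satisfies the tetrahedron equation \eqref{TE}.
\item[(ii)] The component $U$ does not depend on $x_1,x_2,y_1,y_2,z_1,z_2$, and
$$
Q_{a,b,c}:(X,Y,Z)\mapsto(U,\,U^{-1}YX,\,Z)
$$
satisfies \eqref{TE}.
\end{enumerate}
Consequently, $Q\mapsto T_Q$ is a bijection from the rational tetrahedron maps of $\RR^3$ satisfying \eqref{base} onto the rational tetrahedron maps with Lax matrix \eqref{M}.
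\end{theorem}
\begin{proof}
Assume (ii). Then $T=T_Q$ by Lemma \ref{lem-corr}, and Theorem \ref{thm-lift} applies. Both sides of \eqref{TE} are defined on a dense open set, because they are defined when the spectral variables are generic and all other variables vanish.

Assume (i). Write a generic point of $(\RR^3)^6$ as $(x,y,p,z,q,r)$. Let $\tilde p,\tilde q,\tilde r$ be the third, fifth and sixth components of its image under $T^{246}\circ T^{145}\circ T^{123}$. Since $W=Z$, they have the same spectral variables as $p,q,r$.

\emph{Step 1: a functional equation for $U$.} Consider the spectral variable of the third component in \eqref{TE}. The maps $T^{145}$ and $T^{246}$ do not touch it, and $T^{123}$ preserves it. Only $T^{356}$ changes it. With $U=U_{c,e,f}$, we obtain
\begin{equation}\label{inv}
U(p,q,r)=U(\tilde p,\tilde q,\tilde r).
\end{equation}

\emph{Step 2: the points $\tilde p,\tilde q,\tilde r$ do not depend on $T$.} For $T_{\id}$ write the three steps as
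$$
(x,y,p)\mapsto(x',y',\tilde p),\qquad (x',z,q)\mapsto(x'',z',\tilde q),\qquad (y',z',r)\mapsto(y'',z'',\tilde r).
$$
Generically all these points are regular. For matrices, $UV=YX$ forces $U$ to be invertible whenever $X$ and $Y$ are. Also, $\diag(g,1,1)$ commutes with $\M_{23}$. Hence, by Lemma \ref{lem-corr}, the three steps for $T$ are
\begin{align*}
(x,y,p)&\mapsto(x'\cdot g_1,\;g_1^{-1}\cdot y',\;\tilde p),\\
(x'\cdot g_1,\;z,\;q)&\mapsto(x''\cdot g_2,\;g_2^{-1}\cdot z'\cdot g_1,\;\tilde q),\\
(g_1^{-1}\cdot y',\;g_2^{-1}\cdot z'\cdot g_1,\;r)&\mapsto(g_2^{-1}\cdot y''\cdot g_3,\;g_3^{-1}\cdot z'',\;\tilde r)
\end{align*}
for some invertible $g_1,g_2,g_3$. So \eqref{inv} is an identity of rational functions in which $\tilde p,\tilde q,\tilde r$ may be computed with $T_{\id}$.

\emph{Step 3: expansion.} Fix generic $p,q,r$, and substitute
$$
x=(\varepsilon\xi_1,\varepsilon\eta_1,1),\qquad y=(\varepsilon\xi_2,\varepsilon\eta_2,1),\qquad z=(\varepsilon\xi_3,\varepsilon\eta_3,1),\qquad \xi_i,\eta_i\in\RR .
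$$
At $\varepsilon=0$ the three steps of $T_{\id}$ are defined and fix $p,q,r$. Both sides of \eqref{inv} are therefore holomorphic near this point, and \eqref{inv} holds for all small $\varepsilon$.

When $X=Y=U=V=1$ and the $x_i,y_i$ are $O(\varepsilon)$, formulae \eqref{lift} give
$$
(u_1,v_1)=(x_1,y_1)\,\M^{-1},\qquad \binom{u_2}{v_2}=\M\binom{x_2}{y_2}+O(\varepsilon^3),
$$
where $\M$ is the matrix of the third argument. The first two coordinates of that argument change by $-u_2v_1$ and $y_2x_1$. Let $\Gamma^0$ be the $3\times3$ matrix over $\RR$ with entries $\eta_i\xi_j$, and put
$$
\Gamma^1=\M_{12}(p)\Gamma^0\M_{12}(p)^{-1},\quad \Gamma^2=\M_{13}(q)\Gamma^1\M_{13}(q)^{-1},\quad \Gamma^3=\M_{23}(r)\Gamma^2\M_{23}(r)^{-1}.
$$
The three steps then change $(p_1,p_2,q_1,q_2,r_1,r_2)$ by $\varepsilon^2\mathcal L(\Gamma^0)+O(\varepsilon^3)$, where
$$
\mathcal L(\Gamma^0)=\big(-\Gamma^1_{12},\ \Gamma^0_{21},\ -\Gamma^2_{13},\ \Gamma^1_{31},\ -\Gamma^3_{23},\ \Gamma^2_{32}\big).
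$$
By \eqref{inv}, the differential of $U$ with respect to these six variables annihilates $\mathcal L(\Gamma^0)$.

The map $\mathcal L:\Mat_3(\RR)\to\RR^6$ is $\C$-linear, and the matrices $(\eta_i\xi_j)$ span $\Mat_3(\RR)$. So the differential vanishes on the whole image of $\mathcal L$. At $p=q=r=(0,0,1)$, the map $\mathcal L$ returns the six off-diagonal entries up to sign, and is surjective. Hence it is surjective for generic $p,q,r$. It follows that $U$ depends only on the spectral variables.

Finally, the spectral components of \eqref{TE} for $T$ form equation \eqref{TE} for $Q$.
\end{proof}

\subsection{General solution and complete integrability}
From now on $\RR=\C$. Let $\theta(s)=\theta_1(s|\tau)$ be the odd theta function, with simple zeros on $\mathbb Z+\tau\mathbb Z$ and
\begin{equation}\label{theta}
\theta(s+1)=-\theta(s),\qquad \theta(s+\tau)=-e^{-\pi i\tau-2\pi is}\theta(s).
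\end{equation}

\begin{theorem}\label{thm-sol}
Every rational map of $\C^9$ with Lax matrix \eqref{M} has the five functionally independent first integrals
\begin{equation}\label{ints}
P=XY,\quad Z,\quad K=k_xk_y,\quad N=k_yk_z,\quad H=Zk_z-Pk_x+x_1y_2z_1+x_2y_1z_2.
\end{equation}
A generic level set is birational to $E\times\C^3$, where $E\cong\C/(\mathbb Z+\tau\mathbb Z)$ has the coordinate $s$, and $\C^3$ has the coordinates $X,y_2,z_2$. There are numbers $\delta,\epsilon_1,\epsilon_2,\epsilon_3$, depending on the level set and with $\epsilon_1+\epsilon_2+\epsilon_3=0$, such that the functions
$$
F=y_2\,\frac{\theta(s)}{\theta(s-\epsilon_2)},\qquad G=z_2\,\frac{\theta(s-\delta)}{\theta(s+\epsilon_3)}
$$
evolve by
\begin{equation}\label{lin}
s'=s+\delta,\qquad F'=\nu XF,\qquad G'=\mu G,
\end{equation}
where
\begin{equation}\label{munu}
\nu=\frac{\theta(\epsilon_1-\delta)\theta(\epsilon_3)}{\theta(\epsilon_1)\theta(\epsilon_3+\delta)},\qquad
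\mu=\frac{\theta(\epsilon_1)\theta(\epsilon_2)}{\theta(\epsilon_1-\delta)\theta(\epsilon_2-\delta)}.
\end{equation}
\end{theorem}
\begin{proof}
\emph{The integrals.} By \eqref{base}, $P$ and $Z$ are conserved. For the matrices \eqref{AB}, we have ${\rm A}_{11}=PK$ and ${\rm B}_{11}=PK'$. By \eqref{M}, $({\rm A}^{-1})_{33}=N$ and $({\rm B}^{-1})_{33}=N'$. So $K$ and $N$ are conserved. The $(2,2)$ entries of ${\rm B}={\rm A}$ and of $PZ\,{\rm B}^{-1}=PZ\,{\rm A}^{-1}$ are
\begin{equation}\label{22}
Zk_w+u_2v_1w_2=Zk_z+x_1y_2z_1,\qquad Pk_u-u_1v_2w_1=Pk_x-x_2y_1z_2.
\end{equation}
Their difference is $H'=H$.

\emph{The level sets.} Put
$$
C=\frac PZ,\qquad h=\frac HZ,\qquad k=k_y,\qquad p=\frac{k\,x_1y_2z_1}{Z},\qquad q=\frac{k\,x_2y_1z_2}{Z}.
$$
Since $x_1x_2=X(K/k-1)$, $y_1y_2=Y(k-1)$ and $z_1z_2=Z(N/k-1)$, we have
\begin{equation}\label{curve}
p+q=hk-N+CK,\qquad pq=C(k-K)(k-1)(k-N).
\end{equation}
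The functions $P,Z,K,N,k,p,X,y_2,z_2$ are birational coordinates on $\C^9$, because $Y,y_1,z_1,x_1,x_2$ are recovered from them in this order. By \eqref{curve}, $h$ depends nontrivially on $p$. Hence the integrals \eqref{ints} are independent.

Eliminating $q$ from \eqref{curve} gives a Weierstrass cubic $E$ in the $(k,p)$ plane, and a generic level set is birational to $E\times\C^3$. The cubic is smooth when $h=0$, $N=CK$ and $0,1,K,N$ are distinct, so it is generically smooth. Take its point at infinity as the origin $s=0$. Then $s\mapsto-s$ exchanges $p$ and $q$. Let $\delta,\epsilon_1,\epsilon_2,\epsilon_3$ be values of $s$ at the points
$$
(k,p)=(0,-N),\quad (K,0),\quad (1,0),\quad (N,0)
$$
of $E$. The last three are collinear, so we may choose $\epsilon_1+\epsilon_2+\epsilon_3=0$. At $s=\delta$ we have $q=CK$.

\emph{The dynamics.} The first equation in \eqref{22} says that $(N+q')/k'=(N+p)/k$. Thus the points $(k,p)$, $(k',q')$ and $(0,-N)$ of $E$ are collinear. Generically $k'\ne k$, because $k'=1+(y_1-u_1z_1)v_2/P$ differs from $k=1$ when $y_1=y_2=0$. So the three points are distinct, and $s'=s+\delta$.

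From \eqref{fibre} we get
\begin{equation}\label{cocycles}
\frac{w_2}{z_2}=\frac{p+N-k}{N-k},\qquad \frac{v_2}{Xy_2}=\frac{q+CK(k-1)}{Ck(k-1)}.
\end{equation}
Both numerators have a triple pole at $s=0$. The first vanishes at $\delta$ and $\epsilon_3$, and therefore at $-\delta-\epsilon_3$. The second vanishes at $\delta$ and $-\epsilon_2$, and therefore at $\epsilon_2-\delta$. The first denominator has the zeros $\pm\epsilon_3$, and the second has the zeros $\pm\delta,\pm\epsilon_2$. Consequently, for some constants $\mu,\nu$,
$$
\frac{w_2}{z_2}=\mu\,\frac{\theta(s-\delta)\theta(s+\delta+\epsilon_3)}{\theta(s)\theta(s+\epsilon_3)},\qquad
\frac{v_2}{Xy_2}=\nu\,\frac{\theta(s)\theta(s+\delta-\epsilon_2)}{\theta(s+\delta)\theta(s-\epsilon_2)}.
$$
This is \eqref{lin}. By \eqref{cocycles}, the first function equals $1$ at $s=\epsilon_1$, and the second equals $1$ at $s=-\epsilon_1$. This gives \eqref{munu}.
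\end{proof}

\begin{remark}
The integrals of $\TT_{a,b,c}$ found in \cite{KR25} are $P$, $Z$ and $PK$. The functions $N$ and $H$ are the two further integrals asked for there. Products like $K$ and $N$ are familiar conserved quantities of the local Yang--Baxter equation (cf.\ \cite{BMS,KR20}). The function $H$ is a coefficient of Korepanov's invariant curve \cite{Korepanov} for the smallest periodic lattice.
\end{remark}

For $\TT_{a,b,c}$ we have $X'=a-b+P/X$. Let $r_\pm$ be the roots of $r^2=(a-b)r+P$, and put $F_\pm=(X-r_\mp)F$. By \eqref{mob} and \eqref{lin}, the $n$-th iterate of $\TT_{a,b,c}$ is
\begin{equation}\label{solution}
(s,F_+,F_-,G)\longmapsto\big(s+n\delta,\ (\nu r_+)^nF_+,\ (\nu r_-)^nF_-,\ \mu^nG\big).
\end{equation}
Since $F=(F_+-F_-)/(r_+-r_-)$ and $X=(r_+F_+-r_-F_-)/(F_+-F_-)$, this is the general solution of the map.

The coordinates in \eqref{solution} are multivalued on a level set. An invariant bracket must therefore be compatible with the periods of $E$ as well as with the shift. Let $\mathcal I:\C^9\dashrightarrow\C^5$ be given by the integrals \eqref{ints}.

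\begin{theorem}\label{thm-liou}
Every point of a nonempty Zariski open subset of $\C^5$ has a neighbourhood $\mathcal B$ with the following properties.
\begin{enumerate}
\item[(i)] For $a\neq b$, map $\TT_{a,b,c}$ is completely integrable on $\mathcal I^{-1}(\mathcal B)$. It preserves a single-valued meromorphic Poisson bracket of rank $8$, for which the integrals \eqref{ints} are in involution and the $j$-invariant of $E$ is a Casimir.
\item[(ii)] Let $R$ be an involutive rational Yang--Baxter map of $\C^2$ with $UV=XY$. Then $T_{R\times\id}$ is completely integrable on $\mathcal I^{-1}(\mathcal B)$, with a single-valued meromorphic bracket of rank $6$. This covers $\TT_{a,a,c}$, $T_{\id}$ and the lifts of $H_{\rm I}$, $H_{\rm II}$, $H^B_{\rm III}$.
\end{enumerate}
\end{theorem}
\begin{proof}
On a small ball $\mathcal B$ around a generic point, choose $\tau,\delta,\epsilon_i,r_\pm$ holomorphically. We claim that $(\tau,\delta,\epsilon_2,\epsilon_3,P)$ are coordinates on $\mathcal B$. They determine the function
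$$
k(s)=\frac{\wp(s)-\wp(\delta)}{\wp(\epsilon_2)-\wp(\delta)},
$$
and so $K=k(\epsilon_1)$ and $N=k(\epsilon_3)$. They determine $p(s)$, by its zeros $\epsilon_i$, its triple pole at $0$ and the value $p(\delta)=-N$. Then \eqref{curve} with $q(s)=p(-s)$ gives $C$ and $h$, and hence $Z$ and $H$. An injective holomorphic map $\mathcal B\to\C^5$ is biholomorphic onto its image, which proves the claim.

All forms below are restricted to $\tau={\rm const}$. Put
$$
\gamma=\epsilon_3+\delta,\qquad J=\log\frac{\theta(\epsilon_3)\theta(\epsilon_2-\delta)}{\theta(\epsilon_1)}.
$$
Write $[t]=d\log\theta(t)$, so that $[t]\wedge dt=0$. From \eqref{munu} and $\gamma+\epsilon_2=\delta-\epsilon_1$ we obtain
\begin{align}
d\log\nu\wedge d\gamma-d\log\mu\wedge d\epsilon_2
&=\big([\epsilon_1-\delta]-[\epsilon_1]\big)\wedge d(\delta-\epsilon_1)+[\epsilon_3]\wedge d\gamma+[\epsilon_2-\delta]\wedge d\epsilon_2\nonumber\\
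&=\big(-[\epsilon_1]+[\epsilon_3]+[\epsilon_2-\delta]\big)\wedge d\delta=dJ\wedge d\delta .\label{key}
\end{align}
For fixed $\gamma$ and $\epsilon_2$, the function $e^J=\theta(\gamma-\delta)\theta(\epsilon_2-\delta)/\theta(\delta-\gamma-\epsilon_2)$ of $\delta$ is not constant. Hence $\tau,J,\gamma,\epsilon_2,P$ are functionally independent on $\mathcal B$.

(i) Put $J_\pm=r_\pm\gamma/(a-b)$. Since $r_++r_-=a-b$, we have $J_++J_-=\gamma$. On the leaves $\tau={\rm const}$ define the closed form
\begin{equation}\label{Omega}
\Omega=ds\wedge dJ+d\log F_+\wedge dJ_++d\log F_-\wedge dJ_--d\log G\wedge d\epsilon_2.
\end{equation}
It is generically nondegenerate. Indeed, $J_\pm$ determine $\gamma$ and $P$, so $J,J_+,J_-,\epsilon_2$ are independent, while $s,F_+,F_-,G$ are local coordinates on the level sets.

The form is single-valued. By \eqref{theta}, the shift $s\mapsto s+1$ does not change $F_\pm$ or $G$. The shift $s\mapsto s+\tau$ multiplies $F_\pm$ by $e^{-2\pi i\epsilon_2}$ and $G$ by $e^{2\pi i\gamma}$. It therefore adds to $\Omega$ the form
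$$
-2\pi i\,(d\epsilon_2\wedge d\gamma+d\gamma\wedge d\epsilon_2)=0.
$$

The form is invariant. By \eqref{solution},
$$
\TT_{a,b,c}^*\Omega-\Omega=\big(d\delta\wedge dJ+d\log\nu\wedge d\gamma-d\log\mu\wedge d\epsilon_2\big)+\sum_\pm d\log r_\pm\wedge dJ_\pm .
$$
The expression in parentheses vanishes by \eqref{key}. The sum equals $d(r_++r_-)\wedge d\gamma/(a-b)=0$.

Thus $\Omega$ defines an invariant meromorphic bracket of rank 8. Its Casimirs are the functions of $\tau$. One of them is the $j$-invariant of $E$, which is a rational function of the integrals \eqref{ints}. These integrals are locally functions of $\tau,J,J_\pm,\epsilon_2$, so by \eqref{Omega} they are in involution.

(ii) Take the six-dimensional leaves $\tau,X,Y={\rm const}$, with the symplectic form
$$
ds\wedge dJ+d\log F\wedge d\gamma-d\log G\wedge d\epsilon_2.
$$
It is single-valued by the same computation. The map sends leaves to leaves, because $U$ and $V$ depend only on $X$ and $Y$. Since $X$ is constant on a leaf, \eqref{lin} and \eqref{key} show that the form is preserved. The involution $R$ has two independent rational invariants. Together with the $j$-invariant, they are three conserved Casimirs. Together with $Z,K,N,H$, they are six independent first integrals. These are locally functions of $\tau,X,Y,J,\gamma,\epsilon_2$, so they commute.
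\end{proof}

\section{Discussion}\label{sec-disc}
We have determined which rational tetrahedron maps arise from the NLS Darboux matrix with a variable spectral parameter. They are exactly the lifts \eqref{lift} of one-component tetrahedron maps satisfying \eqref{base}. We have also established Liouville integrability for the five maps left open in \cite{KR25}: with rational brackets for $\YY_2,\dots,\YY_5$, and in the sense of Theorem \ref{thm-liou} for $\TT_{a,b,c}$.

The following questions are not settled here.
\begin{enumerate}
\item A rational bracket for $\TT_{a,b,c}$.

The coefficients of \eqref{Omega} involve elliptic integrals of the first integrals. We do not know whether a rational bracket with the same properties exists.

\item A list of the one-component maps.

Theorem \ref{thm-class} is a bijection and not an enumeration. An explicit list would have to contain all rational Yang--Baxter maps with $UV=XY$, and these exist in every degree.

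\item Other simplex equations.

We do not claim that the family in Theorem \ref{thm-YB} is exhaustive. It would be useful to have analogues of Theorem \ref{thm-class} for the Yang--Baxter and the 4-simplex equations.
\end{enumerate}

\end{document}
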